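\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{\widetilde{L}}
\newcommand{\FF}{\widetilde{F}}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Stochastic completeness at infinity]{A short proof of the
characterization of stochastic completeness at infinity of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Keller and Lenz which characterizes
stochastic completeness at infinity. It covers all weighted graphs, killing
terms and measures. The proof rests on one comparison inequality for the
semigroup, which we obtain directly from the definition of the form. It uses
neither Laplacians on finite subgraphs nor resolvents.
\end{abstract}

\maketitle

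\section*{Introduction}

Conservation of heat has long been known to be tied to the absence of bounded
solutions of certain equations. For Markov chains this goes back to Feller
\cite{Fel} and Reuter \cite{Reu}, and for diffusions to Khas'minskii
\cite{Kha} (see Grigor'yan's survey \cite{Gri}). Wojciechowski \cite{Woj}
treated the Laplacian of a locally finite graph. Keller and Lenz
\cite[Theorem~1]{KL} then settled the case of an arbitrary regular Dirichlet
form on a countable set. Such a form may kill heat inside the graph. They
therefore introduced a function $M_t$ which adds the killed heat to the
remaining heat, and they characterized when $M_t=1$. This property is called
stochastic completeness at infinity (see \cite{BHSW,KLS} for recent work).

In this note we prove their theorem anew. We show that a function $v\geq 0$
whose formal Laplacian $\LL v$ is non-negative satisfies
$$ e^{-tL}v+\int_0^t e^{-sL}\LL v\,ds\leq v $$
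(Theorem~\ref{comparison}). The two substantial assertions of the theorem are
instances of this inequality:
\begin{itemize}
\item for $v=1$ it reads $M_t\leq 1$,
\item for $v=1-l$, with $L+\alpha$ in place of $L$, it shows that the Laplace
transform of $1-M$ dominates every subsolution $l\leq 1$.
\end{itemize}

\smallskip

Let us compare this with the earlier proofs. The argument in \cite{KL} starts
from Dirichlet Laplacians on finite sets. A minimum principle, domain
monotonicity and convergence of resolvents show that the resolvent, extended
to non-negative functions, yields minimal supersolutions. To return to the
semigroup and to bound $M$, one then studies the potential of the killing term
and characterizes excessive functions by the exponential formula. The account
in the monograph \cite[Chapter~7]{KLW} is built on finite approximation as
well, and so is \cite{Woj}. Feller and Reuter work with the minimal solution
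of the Kolmogorov equations, which for the present purpose would still have to
be identified with $e^{-tL}$. We need none of these steps. Our tools are the
operator associated to a closed form, the spectral theorem and the convergence
theorems of integration.

\smallskip

The closest predecessor in method is the work of Masamune and Schmidt
\cite{MS}, who prove the analogue of the theorem on manifolds. The idea to
treat $M$ by parabolic comparison is theirs. They use both a parabolic and an
elliptic maximum principle. Here, a single comparison with a function
independent of time does the work of both.

\smallskip

Other ideas below have their sources too. The displayed inequality is not new
as a statement: it expresses the familiar minimality of the semigroup, or the
supermartingale property of superharmonic functions. To prove $u_t\leq v$ by
differentiating $\|(u_t-v)^+\|^2$ is classical. This device underlies the
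invariance criteria for convex sets of Br\'ezis \cite{Bre} and Ouhabaz
\cite{Ouh} (see \cite{ADO} for source terms and \cite{Kaj} for excessive
functions) and the parabolic maximum principle of Grigor'yan and Hu \cite{GH}.
The Laplace transform argument and the final circle of implications follow
\cite{Gri,Woj,KL}.

\smallskip

Our contribution is the reduction to one inequality and the direct proof of
that inequality. The obstacle to the classical device is that $v$ may have
infinite energy, so that it is not clear whether $(u_t-v)^+$ is an admissible
test function. Lemma~\ref{key} avoids this question. We truncate finitely
supported approximations of $u_t$ instead, and the energy of the truncation
cancels before any limit is taken.

\smallskip

Section~\ref{Framework} fixes the notation and states the results.
Section~\ref{Basic} records four elementary facts. The comparison inequality
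is proved in Section~\ref{Comparison}, and Section~\ref{Heat} deals with the
heat equation. Section~\ref{Characterization} completes the proof of the
characterization.

\section{Framework and results}\label{Framework}

We work in the setting of \cite{KL}. Let $V$ be countable and
$m:V\to(0,\infty)$. A weighted graph $(V,b,c)$ consists of a function
$c:V\to[0,\infty)$ and a symmetric function $b:V\times V\to[0,\infty)$ with
$b(x,x)=0$ and $\sum_y b(x,y)<\infty$ for all $x$. Neither connectedness nor
local finiteness is assumed.

Functions are real valued and $h^+:=\max\{h,0\}$. We write $C_c(V)$ for the
finitely supported functions and $\delta_x$ for the indicator function of
$\{x\}$. The space $\ell^2=\ell^2(V,m)$ has the inner product
$\langle h,k\rangle=\sum_x h(x)k(x)m(x)$ and the norm $\|\cdot\|$. We use the
same bracket if $h$ is arbitrary and $k\in C_c(V)$. The formal Laplacian
$$ \LL h(x):=\frac1{m(x)}\sum_{y}b(x,y)(h(x)-h(y))+\frac{c(x)}{m(x)}h(x) $$
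acts on the space $\FF$ of all $h$ with $\sum_y b(x,y)|h(y)|<\infty$ for
every $x$. Bounded functions lie in $\FF$, and $\LL1=c/m$.

Let $Q^{\max}$ be the form
$$ Q^{\max}(h,k):=\frac12\sum_{x,y}b(x,y)(h(x)-h(y))(k(x)-k(y))
   +\sum_x c(x)h(x)k(x) $$
on those elements of $\ell^2$ for which $Q^{\max}(h):=Q^{\max}(h,h)$ is
finite. It is closed by Fatou's lemma. Let $Q$ be its restriction to the
closure $D(Q)$ of $C_c(V)$ in the form norm
$(Q^{\max}(h)+\|h\|^2)^{1/2}$. The selfadjoint operator $L\geq0$ associated to
$Q$ satisfies $D(L)\subseteq D(Q)$ and
$$ \langle Lu,h\rangle=Q(u,h)\qquad\text{for }u\in D(L),\ h\in D(Q). $$

The operators $e^{-tL}$ on $\ell^2$ preserve positivity. (This standard fact
is also a special case of Proposition~\ref{elltwo}.) They are extended to all
functions $f\geq0$ by
$$ e^{-tL}f(x):=\sum_y f(y)\,(e^{-tL}\delta_y)(x)\in[0,\infty]. $$
This extension is additive, positively homogeneous and monotone in $f$, and
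measurable in $t$. For bounded $f$ it is the usual semigroup on
$\ell^\infty(V)$. Following \cite{KL}, we put
$$ M_t:=e^{-tL}1+\int_0^t e^{-sL}\frac cm\,ds,\qquad t\geq0, $$
where the integral is taken pointwise.

A bounded function $N:[0,\infty)\times V\to\R$ \emph{solves the heat equation}
if, for every $x$, the map $t\mapsto N_t(x)$ is continuous on $[0,\infty)$ and
has the derivative $-\LL N_t(x)$ at each $t>0$.

\begin{theorem}[Keller, Lenz]\label{main}
Let $(V,b,c)$ be a weighted graph, $m:V\to(0,\infty)$ and $\alpha>0$. Then
$0\leq M\leq1$, and $t\mapsto M_t(x)$ is continuously differentiable on
$[0,\infty)$ for every $x$. The function
$$ w:=\int_0^\infty\alpha e^{-\alpha t}(1-M_t)\,dt $$
takes values in $[0,1]$ and satisfies $(\LL+\alpha)w=0$. Every $l$ with
$0\leq l\leq1$ and $(\LL+\alpha)l\leq0$ satisfies $l\leq w$. Furthermore,
these six statements are equivalent:
\begin{itemize}
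\item[(i)] Some bounded $l\geq0$, $l\not\equiv0$, satisfies
$(\LL+\alpha)l\leq0$.
\item[(ii)] Some bounded $l\not\equiv0$ satisfies $(\LL+\alpha)l=0$.
\item[(iii)] Some bounded $l\geq0$, $l\not\equiv0$, satisfies
$(\LL+\alpha)l=0$.
\item[(iv)] $w\not\equiv0$.
\item[(v)] There are $t>0$ and $x\in V$ with $M_t(x)<1$.
\item[(vi)] Some bounded $N\geq0$, $N\not\equiv0$, solves the heat equation
with $N_0=0$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} As (v) and (vi) do not involve $\alpha$, each of
(i)--(iv) holds for one $\alpha>0$ if and only if it holds for all $\alpha>0$.
This gives the formulation in \cite{KL}.

\medskip

We derive Theorem~\ref{main} from the following inequality.

\begin{theorem}[Comparison inequality]\label{comparison}
Let $\alpha\geq0$, and let $v\in\FF$ satisfy $v\geq0$ and
$(\LL+\alpha)v\geq0$. Then, for all $t\geq0$,
$$ e^{-\alpha t}e^{-tL}v+\int_0^t e^{-\alpha s}e^{-sL}(\LL+\alpha)v\,ds
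   \leq v. $$
\end{theorem}

\section{The Laplacian -- basic facts}\label{Basic}

This section lists the four standard facts that we use.

\medskip

\noindent\textbf{(F1)} \emph{If $h,k\in\FF$ satisfy $h\leq k$ and $h(x)=k(x)$,
then $\LL k(x)\leq\LL h(x)$.}

Indeed, $m(x)\LL(k-h)(x)=-\sum_y b(x,y)(k-h)(y)\leq0$.

\medskip

\noindent\textbf{(F2)} \emph{For each $x$ there is $C_x$ with
$|\LL h(x)|\leq C_x\sup|h|$ for all bounded $h$. If uniformly bounded functions
$h_n$ converge pointwise to $h$, then $\LL h_n\to\LL h$ pointwise.}

This follows from $\sum_y b(x,y)<\infty$ and dominated convergence.

\medskip

\noindent\textbf{(F3)} \emph{We have $D(Q)\subseteq\FF$ and
$Q(u,\psi)=\langle\LL u,\psi\rangle$ for $u\in D(Q)$, $\psi\in C_c(V)$. In
particular, $Lu=\LL u$ for $u\in D(L)$.}

By linearity we may take $\psi=\delta_x$. The symmetry of $b$ gives
$$ Q(u,\delta_x)=\sum_y b(x,y)(u(x)-u(y))+c(x)u(x). $$
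The series converges absolutely by the Cauchy--Schwarz inequality. Hence
$u\in\FF$, and the right hand side is $m(x)\LL u(x)$.

\medskip

\noindent\textbf{(F4)} \emph{For $f,g\in\ell^2$, the $\ell^2$-valued function
\begin{equation}\label{duhamel}
u_t:=e^{-tL}f+\int_0^t e^{-sL}g\,ds
\end{equation}
is continuous on $[0,\infty)$ with $u_0=f$. On $(0,\infty)$ it is continuously
differentiable, takes values in $D(L)$ and satisfies
$\frac{d}{dt}u_t=g-Lu_t$.}

Indeed, the spectral theorem gives $\frac{d}{dt}e^{-tL}f=-Le^{-tL}f$ for $t>0$
and $L\int_0^t e^{-sL}g\,ds=g-e^{-tL}g$. Evaluation at a vertex is continuous
on $\ell^2$, so all these identities also hold pointwise.

\section{A comparison inequality}\label{Comparison}

In this section we prove Theorem~\ref{comparison}. Note that, for any function
$v\geq0$,
$$ 0\leq(h-v)^+\leq|h|\qquad\text{and}\qquad|(h-v)^+-(k-v)^+|\leq|h-k|. $$
Thus $h\mapsto(h-v)^+$ maps $C_c(V)$ into itself and maps $\ell^2$
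continuously into itself. The next lemma is the main step of the whole proof.

\begin{lemma}\label{key}
Let $v\in\FF$ and $g\in\ell^2$ satisfy $v\geq0$ and $g\leq\LL v$. Then
$$ \langle Lu-g,(u-v)^+\rangle\geq0\qquad\text{for all }u\in D(L). $$
\end{lemma}

\begin{proof}
Let $\ph\in C_c(V)$ and $\psi:=(\ph-v)^+\in C_c(V)$. We have $\ph-v\leq\psi$,
with equality wherever $\psi>0$. At such vertices (F1) gives
$\LL\psi\leq\LL(\ph-v)\leq\LL\ph-g$. Therefore, by (F3),
$$ Q(\psi)=\langle\LL\psi,\psi\rangle
   \leq Q(\ph,\psi)-\langle g,\psi\rangle
   =Q(\ph-u,\psi)+\langle Lu-g,\psi\rangle. $$
Since $Q(\ph-u,\psi)\leq\frac14Q(\ph-u)+Q(\psi)$, the term $Q(\psi)$ cancels
and leaves
$$ \langle Lu-g,(\ph-v)^+\rangle\geq-\tfrac14\,Q(\ph-u). $$
By the definition of $D(Q)$ we may let $\ph\to u$ in the form norm. This gives
the claim.
\end{proof}

\begin{prop}\label{elltwo}
Let $v\in\FF$ and $f,g\in\ell^2$ satisfy $v\geq0$, $f\leq v$ and
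$g\leq\LL v$. Then the function $u_t$ in \eqref{duhamel} satisfies $u_t\leq v$
for all $t\geq0$.
\end{prop}

\begin{proof}
The function $E(t):=\|(u_t-v)^+\|^2$ is continuous on $[0,\infty)$ and
$E(0)=0$. Summing the elementary inequality
$|((r+s)^+)^2-(r^+)^2-2sr^+|\leq s^2$ over $V$ with weight $m$, we get
$$ \big|E(\tau)-E(t)-2\langle u_\tau-u_t,(u_t-v)^+\rangle\big|
   \leq\|u_\tau-u_t\|^2. $$
So, by (F4) and Lemma~\ref{key}, $E$ is differentiable at every $t>0$ with
$$ E'(t)=2\langle g-Lu_t,(u_t-v)^+\rangle\leq0. $$
Hence $E\equiv0$.
\end{proof}

For $v=g=0$ the proposition says that $e^{-tL}$ preserves positivity, which we
have not used so far. From now on we fix finite sets $K_n$ increasing to $V$.
They only serve to cut off functions.

\begin{proof}[Proof of Theorem~\ref{comparison}]
For $\alpha=0$, apply Proposition~\ref{elltwo} with $f=1_{K_n}v$ and
$g=1_{K_n}\LL v$, and let $n\to\infty$ by monotone convergence. For
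$\alpha>0$, apply this case to the graph $(V,b,c+\alpha m)$. Its form norm is
equivalent to the original one. So its form is $Q+\alpha\|\cdot\|^2$ on
$D(Q)$, its semigroup is $e^{-\alpha t}e^{-tL}$, and its formal Laplacian is
$\LL+\alpha$.
\end{proof}

\section{Bounded solutions of the heat equation}\label{Heat}

In this section we use the heat equation in integrated form. Let $N$ be
bounded and measurable in $t$. Then $N$ solves the heat equation with $N_0=0$
if and only if
\begin{equation}\label{integrated}
N_t(x)=-\int_0^t\LL N_s(x)\,ds\qquad\text{for all }t\geq0,\ x\in V.
\end{equation}
Indeed, the integrand is bounded by (F2), so either condition makes $N$
continuous in $t$. Then the integrand is continuous, again by (F2), and the
fundamental theorem of calculus applies. It also shows that such an $N$ is
continuously differentiable in $t$ on all of $[0,\infty)$.

\begin{lemma}\label{M}
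We have $0\leq M\leq1$, and $N:=1-M$ solves the heat equation with $N_0=0$.
\end{lemma}

\begin{proof}
Clearly $M\geq0$, and $M\leq1$ is Theorem~\ref{comparison} for $v=1$ and
$\alpha=0$. Define $u^n$ by \eqref{duhamel} with $f=1_{K_n}$ and
$g=1_{K_n}c/m$. Then $0\leq u^n\uparrow M\leq1$. Let $x\in K_n$. By (F3), (F4)
and $\LL1=c/m$, we have $u^n_0(x)=1$ and
$\frac{d}{dt}u^n_t(x)=\LL(1-u^n_t)(x)$ for $t>0$. Thus
$$ 1-u^n_t(x)=-\int_0^t\LL(1-u^n_s)(x)\,ds. $$
As $n\to\infty$, (F2) and dominated convergence give \eqref{integrated} for
$N=1-M$.
\end{proof}

We turn to Laplace transforms. For $\alpha>0$ and a measurable function $a$ on
$[0,\infty)$ which is bounded or takes values in $[0,\infty]$, the
Fubini--Tonelli theorem yields
\begin{equation}\label{fubini}
\int_0^\infty\alpha e^{-\alpha t}\int_0^t a(s)\,ds\,dt
=\int_0^\infty e^{-\alpha s}a(s)\,ds.
\end{equation}

\begin{lemma}\label{laplace}
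Let $N$ be a bounded solution of the heat equation with $N_0=0$, and let
$\alpha>0$. Then $l:=\int_0^\infty\alpha e^{-\alpha t}N_t\,dt$ is bounded and
satisfies $(\LL+\alpha)l=0$.
\end{lemma}

\begin{proof}
We have $|l|\leq\sup|N|$, and \eqref{integrated} and \eqref{fubini} give
$$ \alpha l=-\int_0^\infty\alpha e^{-\alpha s}\LL N_s\,ds=-\LL l. $$
The last step is Fubini's theorem, which applies since $N$ is bounded and
$\sum_y b(x,y)<\infty$.
\end{proof}

\section{Characterization of stochastic completeness at infinity}
\label{Characterization}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{M} and the discussion preceding it give the assertions on $M$, and
hence $0\leq w\leq1$. Lemma~\ref{laplace} for $N=1-M$ gives $(\LL+\alpha)w=0$.

Let $0\leq l\leq1$ and $(\LL+\alpha)l\leq0$. Then $v:=1-l$ is non-negative and
$(\LL+\alpha)v\geq\alpha+c/m\geq0$. We use first \eqref{fubini}, and then
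Theorem~\ref{comparison} with its first term dropped and $t\to\infty$, to get
\begin{align*}
1-w=\int_0^\infty\alpha e^{-\alpha t}M_t\,dt
&=\int_0^\infty e^{-\alpha s}e^{-sL}\Big(\alpha+\frac cm\Big)\,ds\\
&\leq\int_0^\infty e^{-\alpha s}e^{-sL}(\LL+\alpha)v\,ds\leq v=1-l.
\end{align*}
Thus $l\leq w$. We finish with the equivalences.

\smallskip

\noindent(i)$\Longrightarrow$(iv): We have just seen that $l/\sup l\leq w$.

\noindent(iv)$\Longrightarrow$(v): Otherwise $M\equiv1$, and so $w\equiv0$.

\noindent(v)$\Longrightarrow$(vi): By Lemma~\ref{M} we can take $N=1-M$.

\noindent(vi)$\Longrightarrow$(iii): Take $l$ from Lemma~\ref{laplace}. As $N$
is non-negative, nontrivial and continuous in $t$, we have $l\geq0$ and
$l\not\equiv0$.

\noindent(iii)$\Longrightarrow$(ii): Take the same $l$.

\noindent(ii)$\Longrightarrow$(i): Given $x$, choose $\sigma\in\{1,-1\}$ with
$\sigma l(x)=|l(x)|$. Since $\sigma l\leq|l|$, (F1) gives
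$(\LL+\alpha)|l|(x)\leq\sigma(\LL+\alpha)l(x)=0$. So $|l|$ is as required.
\end{proof}

\noindent\textbf{Remark.} Regularity of $Q$, i.e., density of $C_c(V)$ in
$D(Q)$, entered only in the last line of the proof of Lemma~\ref{key}. It
cannot be dispensed with. Let $V=\{0,1,2,\ldots\}$, $c=0$, $m(n)=2^{-n}$ and
$b(n,n+1)=4^{n+1}$, with no other edges. The function $l(n)=1-2^{-n}$
satisfies $\LL l(0)=-2$ and $\LL l(n)=-4^n$ for $n\geq1$, so (i) holds for
$\alpha=1$. But $1\in\ell^2$ and $Q^{\max}(1)=0$. Hence the semigroup of
$Q^{\max}$ fixes $1$, and the analogue of (v) fails for it.

\end{document}
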